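\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nar}[theorem]{Notation and Remarks}
\newtheorem{cae}[theorem]{Construction and Examples}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Varieties whose curve sections have a long secant line]{Projective varieties whose curve sections have a long secant line}
\author{Claude}
\date{Autonomous unpublished manuscript}

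\begin{abstract}
Let $X\subset\PP^r$ be a nondegenerate variety of dimension $n\ge2$, codimension $c\ge2$ and degree $d$ in characteristic zero. Suppose that a line meets the smooth locus of a general curve section of $X$ in length at least $k\ge3$. We prove that if $(k-2)\lfloor c/2\rfloor>d-c-1$, then the line comes from an $n$-plane which meets $X$ along a hypersurface of degree at least $k$. The bound is optimal for all $n$, all $k$ and all $c\ge3$, and we classify the exceptions in the case of equality. For $k=d-c+1$ and $c\ge3$ this gives the classification of varieties of maximal sectional regularity by Brodmann, Lee, Park and Schenzel, which we also extend to codimension two and to arbitrary characteristic. The statement for general $k$ fails in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $\Bbbk$ is an algebraically closed field and $X\subset\PP^r$ is a nondegenerate integral variety over $\Bbbk$, of dimension $n\ge2$, codimension $c\ge2$ and degree $d$. We write $\cC=X\cap\Lambda$ for its section by a general subspace $\Lambda=\PP^{c+1}$. Gruson, Lazarsfeld and Peskine \cite{GLP} proved, in any characteristic, that the Castelnuovo--Mumford regularity of $\cC$ is at most $d-c+1$. They also proved that for $d\ge c+3$ equality holds exactly when $\cC$ is a smooth rational curve with a $(d-c+1)$-secant line. When equality holds, $X$ is said to be of \emph{maximal sectional regularity}.

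Brodmann, Lee, Park and Schenzel \cite[Theorems 6.3 and 7.1]{BLPS1} classified these varieties for $c\ge3$ and $d\ge c+3$, assuming that $n=2$ or $\operatorname{char}\Bbbk=0$. Apart from one series in codimension three, $X$ meets some $n$-plane $\FF$ in a hypersurface of degree $d-c+1$, and the secant line of $\cC$ is $\FF\cap\Lambda$. This classification is applied in \cite{BLPS2} and \cite{P}. Earlier, Bertin \cite{Be}, Kwak \cite{Kw} and Noma \cite{N} studied varieties with a single secant line or secant space of maximal or nearly maximal length.

The classification says that an extremal secant line of $\cC$ almost always lifts to a linear space. We determine how short a secant line may be for this to remain true. Call a line $L\not\subset X$ a \emph{regular $k$-secant line} if it meets the smooth locus $X_{\rm reg}$ in a scheme of length at least $k$, and likewise for $\cC$. If $X$ is smooth in codimension one, then every $k$-secant line of $\cC$ is regular. Our main result, Theorem \ref{main}, assumes that $\operatorname{char}\Bbbk=0$, that $k\ge3$ and that
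\begin{equation}\label{range}
(k-2)\lfloor c/2\rfloor\ \ge\ d-c-1 .
\end{equation}
It states that $\cC$ has a regular $k$-secant line if and only if one of the following holds:
\begin{itemize}
\item[(a)] there is an $n$-plane $\FF$ such that $X\cap\FF$ contains a hypersurface of $\FF$ of degree at least $k$ with no component in $\Sing(X)$;
\item[(b)] equality holds in \eqref{range}, and $X$ belongs to one of five explicit series.
\end{itemize}
For all $n\ge2$, $c\ge3$ and $k\ge3$, some variety in (b) does not satisfy (a). So the bound is optimal. In place of the single value $k=d-c+1$, the theorem covers all $k$ down to about $2d/c$. It also explains the exception in \cite{BLPS1}: for $k=d-c+1\geq 3$, the inequality \eqref{range} is an equality exactly when $c\le3$.

In Theorem \ref{msr} we classify the varieties of maximal sectional regularity with $d\geq c+3$, for every $c\ge2$ and in every characteristic. No exception occurs in codimension two.

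The main step is Theorem \ref{bound}. It holds in any characteristic, and says that $d-c-1\ge(k-2)\lfloor c/2\rfloor$ whenever the points of contact of the secant lines sweep out $X$. To prove it we project from several secant lines at once; projection from one extremal line is used in \cite{Be} and \cite{BLPS1}. The case of equality is analysed through the kernel bundle on $\PP^1$, a tool which goes back to \cite{GLP}.

\begin{remark}
(1) The hypothesis on the characteristic cannot be removed from Theorem \ref{main}; see Remark \ref{charp}.

(2) For $k<d-c+1$ our hypothesis concerns secant lines. We make no claim about curve sections whose regularity is large for other reasons.
\end{remark}

\section{Families of multisecant lines}

\noindent In this section we divide the families of secant lines into two kinds and describe those of the first kind. The characteristic is arbitrary unless we say otherwise.

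\begin{nar}\label{fam}
We fix $k\ge3$ and put
\[
m=\lfloor c/2\rfloor,\qquad \epsilon=c+1-2m\in\{1,2\}.
\]
Thus \eqref{range} reads $d\le mk+\epsilon$.
\begin{itemize}
\item[(A)] $\PP(V)$ is the projective space whose linear forms are the elements of $V$, and $\pi_A$ is the projection from a linear space $A$. The vertex of a cone may be empty. By Bertini's theorems, $\cC$ is integral, spans $\Lambda$, and satisfies $\cC_{\rm reg}=\cC\cap X_{\rm reg}$.

\item[(B)] A \emph{$k$-secant family} is an irreducible variety $B$ with a morphism $b\mapsto L_b$ to $\GG(1,\PP^r)$, such that each $L_b$ is a regular $k$-secant line of $X$ and a general $\Lambda$ contains some $L_b$. We put $Z_b=L_b\cap X_{\rm reg}$. The variety of pairs $(b,\Lambda)$ with $L_b\subset\Lambda$ is irreducible. So we may replace $B$ by a dense open subset, or by any irreducible variety dominating it, and a general $\Lambda$ through a general $L_b$ is general. The image of $B$ in the Grassmannian has dimension at least $2n-2$. The lines have no common point, so a general $L_b$ avoids any given finite set.

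\item[(C)] The family is \emph{confined} if all $Z_b$ lie in one proper closed subset of $X$. It is \emph{moving} if there is a dominant morphism $x\colon B\to X$ with $x(b)\in Z_b$. In a moving family, a general $L_b$ is not contained in any given hyperplane. By considering the components of $\{(b,x): x\in Z_b\}$, one sees that every family becomes confined or moving after a replacement as in (B).
\end{itemize}
\end{nar}

\begin{lemma}\label{cut}
Let $B$ be a $k$-secant family, and let $S=X\cap\Lambda'$ for a general $\Lambda'=\PP^{c+2}$. Then each irreducible component of $\{b: L_b\subset\Lambda'\}$ is a $k$-secant family of $S$. It is moving if $B$ is moving.
\end{lemma}

\begin{proof}
Let $Y_1\to Y_2\to Y_3$ be dominant morphisms of irreducible varieties, the second with irreducible general fibre. By generic flatness, each component of a general fibre of $Y_1\to Y_3$ dominates the corresponding fibre of $Y_2\to Y_3$. The first claim follows by applying this to
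\[
\{(b,\Lambda,\Lambda'): L_b\subset\Lambda\subset\Lambda'\}\to\{(\Lambda,\Lambda'):\Lambda\subset\Lambda'\}\to\{\Lambda'\}.
\]
For the second claim, apply it to
\[
\{(b,\Lambda'): L_b\subset\Lambda'\}\to\{(x,\Lambda'): x\in X\cap\Lambda'\}\to\{\Lambda'\}.
\]
Here the first map is dominant. Indeed, for general $x$ the lines $L_b$ with $x(b)=x$ form a family of dimension at least $n-2$, and $\Lambda'$ has codimension $n-2$.
\end{proof}

\begin{lemma}\label{zero}
Let $\Sigma\subset\GG(1,\PP^N)$ be irreducible, locally closed and of dimension at least $2$. If a general hyperplane contains no member of $\Sigma$, then the members of $\Sigma$ have a common point.
\end{lemma}

\begin{proof}
In the dual space, the codimension two subspaces $L^\perp$, $L\in\Sigma$, sweep out an irreducible hypersurface. Infinitely many of them pass through a general point of it. They lie in the tangent hyperplane at that point, so the hypersurface is this hyperplane.
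\end{proof}

When $Z_b$ has three distinct points, the next result is a form of the trisecant lemma (cf.\ \cite{KKT}).

\begin{proposition}\label{confined}
Let $\operatorname{char}\Bbbk=0$ and let $B$ be a confined $k$-secant family. Then its lines are dense in $\GG(1,\FF)$ for some $n$-plane $\FF$. Moreover, $X\cap\FF$ contains a hypersurface of $\FF$ of degree at least $k$ with no component in $\Sing(X)$.
\end{proposition}

\begin{proof}
First let $n=2$. After replacing $B$, the points of $Z_b$ are given by dominant morphisms $p_i$ from $B$ to irreducible curves $D_i\subset X$. We may assume that $D_i$ is smooth at $p_i(b)$, with tangent line $\TT_i\ne L_b$. We show that all $L_b$ lie in one plane.

Suppose that $Z_b$ is supported at a single point. Then infinitely many lines have contact at least $3$ with $X$ at a general point of $D_1$. So the second fundamental form of $X$, which is the differential of the Gauss map, vanishes there. Hence the tangent plane of $X$ is constant along $D_1$, and it contains all $L_b$.

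Suppose that $Z_b$ has at least two points. Any two of them determine $L_b$, so $(p_i,p_j)\colon B\to D_i\times D_j$ is dominant for $i\ne j$. We claim that $\TT_1$ and $\TT_2$ are coplanar. If there is a third point, then $D_2$ and $D_3$ have the same projection from $p_1$, so $\langle L_b,\TT_2\rangle=\langle L_b,\TT_3\rangle$. In the same way $\langle L_b,\TT_1\rangle=\langle L_b,\TT_3\rangle$. If there is no third point, then $Z_b$ is nonreduced, say at $p_1$. The tangent plane of $X$ at $p_1$ then contains the lines from $p_1$ to $D_2$, and hence both $\TT_1$ and $\TT_2$. This proves the claim.

The projection of $D_2$ from $\TT_1$ therefore has zero differential. So $D_2\cup\TT_1$ is planar, and by symmetry so is $D_1\cup\TT_2$. If $D_2$ is a line, the second fact shows that $D_1\cup D_2$ is planar. Otherwise the first fact does. This settles the case $n=2$.

For arbitrary $n$, let $\Sigma$ be the closure of the image of $B$, and let $Y$ be the union of its lines. By Lemma \ref{cut} and the case of surfaces, $\dim\Sigma=2n-2$. Moreover, for general $L\in\Sigma$, a general $\Lambda'\supset L$ contains a plane $\Pi\supset L$ with $\GG(1,\Pi)\subset\Sigma$. Such planes form a family of dimension at least $n-2$. So the lines of $\Sigma$ through a general $y\in Y$ sweep out a cone of dimension at least $n$. It follows that $\dim Y\le(2n-1)-(n-1)=n$. The cone lies in the tangent space of $Y$ at $y$, so $Y$ is an $n$-plane $\FF$. The last assertion holds because a general line of $\FF$ is a regular $k$-secant line.
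\end{proof}

\section{A degree bound for moving families}

\noindent We now show that a moving family forces the degree to be large.

\begin{theorem}\label{bound}
If $X$ has a moving $k$-secant family, then $d\ge mk+\epsilon$. If equality holds, then $\cC$ is a smooth rational curve, and for $n=2$ we have in addition:
\begin{itemize}
\item[$(*)$] A general hyperplane $\HH$ through $m$ general members $L_1,\dots,L_m$ is a general hyperplane of $\PP^r$. The divisors $Z_i=L_i\cap X$ on $\cC=X\cap\HH$ have degree $k$. The linear forms vanishing on all $L_i$ cut out the system $Z_1+\dots+Z_m+|\cO_{\PP^1}(\epsilon)|$ on $\cC$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{cut} we may assume that $n=2$ and $r=c+2$. Call a linear space $A$ of codimension at least $3$ \emph{admissible} if, for every dense open $B^\circ\subset B$, a general hyperplane through $A$ contains some $L_b$ with $b\in B^\circ$. If a general $L_b$ meets $A$, then the points $\pi_A(L_b)$ move, and so $A$ is admissible. With Lemma \ref{zero} this gives:
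\begin{itemize}
\item[$(\dagger)$] If $A$ is not admissible, then a general $L_b$ misses $A$, and the lines $\pi_A(L_b)$ either have a common point or form a one-dimensional family.
\end{itemize}
Let $L_1,L_2,\dots$ be general members of the family. Their schemes $Z_1,Z_2,\dots$ are pairwise disjoint. Put $A_i=\langle L_1,\dots,L_i\rangle$, so that $A_0=\emptyset$ is admissible. If $A_0,\dots,A_{i-1}$ are admissible, then by induction a general hyperplane through a general $A_i$ is a general hyperplane of $\PP^r$.

\smallskip
\emph{Step 1.} Suppose that $A_0,\dots,A_{m-1}$ are admissible. Let $\HH\supset A_m$ be general, and let $\widetilde\cC$ be the normalization of $\cC=X\cap\HH$. The linear forms on $\HH$ vanishing on $A_m$ give a linear system on $\widetilde\cC$ of dimension at least $c+1-2m=\epsilon$. After removing $Z_1+\dots+Z_m$, its degree is at most $d-mk$. Hence $d\ge mk+\epsilon$.

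If equality holds, then each $Z_i$ has degree $k$, the curve $\widetilde\cC$ is $\PP^1$, and the residual system is $|\cO_{\PP^1}(\epsilon)|$. This system is very ample, so $\cC$ is smooth outside the $Z_i$. It is smooth along the $Z_i$ by definition. Thus all assertions hold in this case.

\smallskip
From now on suppose that $A_0,\dots,A_j$ are admissible and $A_{j+1}$ is not, where $0\le j\le m-2$. We shall prove that
\begin{equation}\label{strict}
d\ \ge\ k(j+1)+(k-1)(c-2j-2)+1 .
\end{equation}
This is equivalent to $d-c-1\ge(k-2)(c-j-1)$. As $c-j-1>m$, it gives $d>mk+\epsilon$ and completes the proof.

\smallskip
\emph{Step 2.} Put $A=A_j$ and let $\PP^N$ be the target of $\pi_A$. Then $N\ge c+2-2j\ge6$. The lines $\pi_A(L_b)$ form a family $\Sigma$ which spans $\PP^N$. Two general members of $\Sigma$ are disjoint, by $(\dagger)$ for $A_{j+1}$. Also $\dim\Sigma\ge2$, because $A$ is admissible. We claim that some line of $\PP^N$ meets all members of $\Sigma$. (Compare Ran's classification of surfaces of order one in Grassmannians \cite{R}.)

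Let $\ell_1,\ell_2,\ell\in\Sigma$ be general. We first show that the projections of the members of $\Sigma$ from $\ell_1$ have a common point. By $(\dagger)$ we may assume that the rational maps $\varphi_i\colon\ell'\mapsto\langle\ell_i,\ell'\rangle$ on $\Sigma$ have one-dimensional images. Choose an irreducible curve through $\ell$ in a fibre of $\varphi_2$. If $\varphi_1$ were nonconstant on this curve, then all members of $\Sigma$ would lie in $\langle\ell_1,\ell_2,\ell\rangle$, contrary to $N\ge6$. So $\langle\ell_1,\ell\rangle\cap\langle\ell_2,\ell\rangle$ contains infinitely many lines, and $\dim\langle\ell_1,\ell_2,\ell\rangle\le4$. Thus the projected lines meet pairwise. They are not coplanar, so they have a common point.

Consequently, for $i=1,2$ there is a plane $\Pi_i\supset\ell_i$ which meets all members of $\Sigma$. These planes are distinct, since $\ell_1\cap\ell_2=\emptyset$. A general $\ell$ meets the proper subspace $\langle\Pi_1,\Pi_2\rangle$ in only one point, which must lie in $\Pi_1\cap\Pi_2$. The claim follows.

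So there is a linear space $P\supset A$ of dimension $\dim A+2$ which meets all $L_b$. Let $T\subset\PP^{N-2}$ be the closure of $\pi_P(X\setminus P)$. For general $b$, the image $\pi_P(L_b)=\pi_P(x(b))$ is a general point of $T$.

\smallskip
\emph{Step 3.} Suppose that $T$ is a curve, so that $\deg T\ge c-2j$. Take a general $b$ and a general hyperplane $\HH\supset\langle A,L_b\rangle$. As $A_0,\dots,A_j$ are admissible, $\cC=X\cap\HH$ is a general hyperplane section. On $\widetilde\cC$, the linear forms vanishing on $P$ have a base divisor $\Theta$ and define a finite morphism $\psi\colon\widetilde\cC\to T$. Thus $d=\deg\Theta+\deg\psi\cdot\deg T$.

The forms vanishing on $\langle P,L_b\rangle$ have base divisor $\Theta+\psi^*y$, where $y=\pi_P(L_b)$ is a smooth point of $T$. This divisor contains $Z_1+\dots+Z_j+Z_b$. Since $L_b\not\subset P$, the scheme $\Theta\cap Z_b$ has length at most one. Hence $\deg\Theta+\deg\psi\ge k(j+1)$ and $\deg\psi\ge k-1$. This gives
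\[
d\ge k(j+1)+(k-1)(c-2j-1),
\]
which implies \eqref{strict}.

\smallskip
\emph{Step 4.} Suppose that $T$ is a surface. Put $A'=A_{j+1}$ and $P'=\langle P,L_{j+1}\rangle$, so that $A'$ is a hyperplane in $P'$. The image $T'$ of $X$ under $\pi_{P'}$ is the projection of $T$ from a general point of $T$. So $T'$ is a surface, and $\deg T'\ge N-4\ge c-2j-2$.

For $W=A',P'$, let $\delta(W)$ be the degree of $\pi_W|_X$ times the degree of its image. Cutting $X$ with two general hyperplanes through $A'$, the first of which is a general hyperplane, we get
\[
\delta(A')\le d-k(j+1).
\]
The map $\pi_{P'}$ is $\pi_{A'}$ followed by the projection from a point. Hence $\delta(P')\le\delta(A')$, with strict inequality if $X$ meets $P'\setminus A'$.

A general $L_b$ meets $P'$ in one point $p_b\notin A'$. The scheme $Z_b\setminus\{p_b\}$ lies in the fibre of $\pi_{P'}|_X$ over the general point $y_b=\pi_{P'}(L_b)$ of $T'$. If $p_b\notin Z_b$, this gives $\delta(A')\ge k\deg T'$.

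Suppose that $p_b\in Z_b$. Then $p_b$ is a general point of a curve $D\subset X\cap P'$. If $Z_b$ were nonreduced at $p_b$, the tangent plane of $X$ at $p_b$ would be spanned by $L_b$ and the tangent line of $D$. Then $y_b$ would depend only on $p_b\in D$, which is impossible because $T'$ is a surface. So $Z_b\setminus\{p_b\}$ has length at least $k-1$, and $\delta(A')>\delta(P')\ge(k-1)\deg T'$.

In both cases $\delta(A')\ge(k-1)\deg T'+1$, and \eqref{strict} follows.
\end{proof}

\section{Sectionally smooth rational varieties}

\noindent This section describes $X$ by a vector bundle on $\PP^1$ when $\cC$ is smooth and rational. Recall from \cite{EH} that a variety of minimal degree $d\ge3$ is a rational normal scroll or a cone over the Veronese surface. It is normal, arithmetically Cohen--Macaulay and cut out by quadrics.

The next statement is \cite[Theorem 4.1]{BLPS1} if $n=2$ or $\operatorname{char}\Bbbk=0$. The remaining cases follow by a ladder argument in the style of Fujita \cite{Fu}.

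\begin{proposition}\label{normal}
If $\cC$ is a smooth rational curve, then the normalization of $X$ is a variety $\widetilde X\subset\PP^{d+n-1}$ of minimal degree. The normalization map is the projection from a linear space disjoint from $\widetilde X$.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from the cited case $n=2$. Let $n\ge3$, let $Y\to X$ be the normalization, and let $Y'$ be the preimage of a general hyperplane section $X'$. Condition $S_2$ for $Y$ says that, for $i<n$, the closed points of depth at most $i$ form a set of dimension at most $i-2$. The divisor $Y'$ cuts these sets properly, so it satisfies $S_2$. As $\Sing(X)$ has codimension at least two, $Y'$ is smooth and isomorphic to $X'$ in codimension one. Hence $Y'$ is the normalization of $X'$.

By induction, $h^0(\cO_{Y'}(1))=d+n-1$ and $H^1(\cO_{Y'}(i))=0$ for all $i$. So all the maps $H^1(\cO_Y(i-1))\to H^1(\cO_Y(i))$ are surjective. These groups vanish for $i\ll0$ because $Y$ is normal. Thus $H^1(\cO_Y)=0$ and $h^0(\cO_Y(1))=d+n$. Therefore $|\cO_Y(1)|$ maps $Y$ finitely and birationally onto a variety of minimal degree. That variety is normal, so the map is an isomorphism.
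\end{proof}

\begin{nar}\label{bundle}
Suppose that $\cC$ is smooth and rational and that $\widetilde X$ is a scroll. Let $R_i$ be the space of forms of degree $i$ in the coordinates $s,t$ of $\PP^1$.
\begin{itemize}
\item[(A)] There are a bundle $E$ of rank $n$ and degree $d$ on $\PP^1$, and a subspace $V\subset H^0(E)$ generating $E$, such that $X$ is the image of $\PP(E)\to\PP(V)=\PP^r$. This morphism is an isomorphism over $X_{\rm reg}$. On any scroll, $H$ and $F$ denote the classes of a hyperplane section and of a ruling.

\item[(B)] Let $M$ be the kernel of $V\otimes\cO\to E$. It has rank $c+1$ and degree $-d$, and it is a sum of line bundles of negative degree. Put
\[
U=\{\sigma\in H^0(E(-1)) : s\sigma,\ t\sigma\in V\}.
\]
The map $\sigma\mapsto t\otimes s\sigma-s\otimes t\sigma$ identifies $U$ with $H^0(M(1))$. Thus $U\otimes\cO(-1)$ is a direct summand of $M$.

\item[(C)] A general linear section of dimension $i\ge1$ is cut out by a general subspace $V'\subset V$ of dimension $n-i$. It is described by the bundle $E/(V'\otimes\cO)$ and the space $V/V'$. The bundle $M$ does not change, so restriction identifies $U$ with the corresponding space for the section. For $\cC$ we get a subspace $V_\cC\subset R_d$ of dimension $c+2$.
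\end{itemize}
\end{nar}

\begin{lemma}\label{line}
In the situation of \ref{bundle}, let $L$ be a $3$-secant line of $\cC$, and put
\[
U_L=\{\sigma\in U: s\sigma\text{ and }t\sigma\text{ vanish on }L\}.
\]
For $\sigma\in U\setminus U_L$, the forms $s\sigma$ and $t\sigma$ are independent on $L$. Moreover $\dim U/U_L\le1$.
\end{lemma}

\begin{proof}
Suppose that $\ell\sigma$ vanishes on $L$ for some nonzero $\ell\in R_1$. Then $\sigma|_\cC$ vanishes on a subscheme of $L\cap\cC$ of length at least two. This subscheme spans $L$, so $\sigma\in U_L$.

Now let $\sigma\notin U_L$ and $\sigma'\in U$. The quadric $(s\sigma)(t\sigma')-(t\sigma)(s\sigma')$ contains $\cC$, hence $L$. So on $L$ the pair $(s\sigma',t\sigma')$ is a scalar multiple of $(s\sigma,t\sigma)$.
\end{proof}

\section{Varieties of maximal sectional regularity}

\noindent Here we treat the extremal value $k=d-c+1$, for every $c\ge2$ and in every characteristic.

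\begin{proposition}\label{extremal}
In the situation of \ref{bundle}, suppose that $d\ge c+2$ and that $\cC$ has a $(d-c+1)$-secant line $L$. Then one of the following holds.
\begin{itemize}
\item[(a)] There is an $n$-plane $\FF$ such that the scheme $X\cap\FF$ is a hypersurface of degree $d-c+1$ in $\FF$.
\item[(b)] $c=3$, and $X$ is a divisor of class $H+(d-3)F$ on the $(n+1)$-fold scroll $S(0,\dots,0,1,1,1)\subset\PP^{n+3}$.
\end{itemize}
Unless {\rm(b)} holds, the centre of the projection $\widetilde X\to X$ lies in the span of a divisor of class $H+(1-c)F$ on $\PP(E)$.
\end{proposition}

\begin{proof}
Let $f$ be the equation of $L\cap\cC$ on $\cC=\PP^1$. The forms in $V_\cC$ vanishing on $L$ are divisible by $f$ and form a space of dimension $c$. So $\deg f=d-c+1$, this space is $fR_{c-1}$, and $U_L$ restricts onto $fR_{c-2}$.

\emph{Case 1: the subspace $R_1U_L\subset V$ maps injectively to $V_\cC$.} Let $\sigma_i\in U_L$ restrict to $fs^it^{c-2-i}$. Then $s\sigma_i=t\sigma_{i+1}$, so $\sigma_i=\theta s^it^{c-2-i}$ for some $\theta\in H^0(E(1-c))$. Thus $\theta R_{c-1}\subset V$. This says that the centre of projection lies in the span of the divisor $D=\{\theta=0\}$.

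Let $\FF$ be the $n$-plane defined by $\theta R_{c-1}$. Its preimage in $\PP(E)$ is $D$, and $\FF\cap\Lambda=L$. Near $L$, the scheme $X\cap\FF$ is isomorphic to $D$, so it is a divisor of $\FF$ there. Hence $X\cap\FF$ contains a hypersurface of $\FF$ of degree $d-c+1$.

To see that it equals this hypersurface, write
\[
M=(U_L\otimes\cO(-1))\oplus\cO(-a)\oplus\cO(-b),\qquad a+b=d-c+1 .
\]
The summands give equations for $\PP(E)$ in $\PP^1\times\PP^r$. Those coming from $U_L$ vanish on $\PP^1\times\FF$. The other two have bidegrees $(a,1)$ and $(b,1)$. Their resultant is a form of degree $d-c+1$ which vanishes on $X$ and at no point of $\FF\setminus X$. This proves (a).

\emph{Case 2: injectivity fails for general $\Lambda$.} The kernel of $V\to V_\cC$ is general, so $\dim R_1U\ge c+3$ and $R_1U$ maps onto $V_\cC$. Thus $U\ne U_L$, and $\dim U=c$ by Lemma \ref{line}. Consider the bundle
\[
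E'=(V\otimes\cO)/(U\otimes\cO(-1))\cong\cO^{\,n+1-\rho}\oplus\cO(a_1)\oplus\dots\oplus\cO(a_\rho),
\]
where $a_i\ge1$ and $\sum a_i=c$. We have $H^0(E')=V$ and $H^0(E'(-1))=U$. So $E'$ defines a rational normal scroll $W\supset X$. Also $\dim R_1U=c+\rho$, whence $\rho\ge3$.

The line $L$ lies in $W$, because $W$ is cut out by quadrics. By Lemma \ref{line}, it misses the vertex of $W$ and maps isomorphically to $\PP^1$. So it is given by a surjection $E'\to\cO(1)$. Let $e$ be the number of indices with $a_i=1$. Such lines form a family of dimension at most $2(n+1-\rho)+e-1$. A general $\Lambda$ contains one of them, so this number is at least $2n-2$. Therefore $2\rho\le e+3\le\rho+3$, which forces $\rho=e=c=3$. The kernel of $E'\to E$ is then $\cO(3-d)$, and (b) follows.
\end{proof}

\begin{theorem}\label{msr}
Let $n\ge2$, $c\ge2$ and $d\ge c+3$, and let $\operatorname{char}\Bbbk$ be arbitrary. Then $X$ is of maximal sectional regularity if and only if it satisfies {\rm(a)} or {\rm(b)} of Proposition \ref{extremal}. In that case $X$ is a birational linear projection of a rational normal scroll, as described there.
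\end{theorem}

\begin{proof}
Let $X$ be of maximal sectional regularity. By \cite{GLP}, $\cC$ is smooth and rational and has a $(d-c+1)$-secant line. As $d\ge5$, the variety $\widetilde X$ of Proposition \ref{normal} is a scroll, and Proposition \ref{extremal} applies.

Conversely, in case (a) the line $\FF\cap\Lambda$ is $(d-c+1)$-secant to $\cC$. In case (b), $\cC$ is a curve of class $H+(d-3)F$ on $S(1,2)$, and it meets the directrix in length $d-2$. In both cases the regularity of $\cC$ is at least $d-c+1$, hence maximal.
\end{proof}

\section{The exceptional varieties}

\noindent We now construct the varieties which occur when equality holds in \eqref{range}. We then show that the hypotheses of the classification cannot be weakened.

\begin{cae}\label{list}
(A) Let $T\subset\PP^{m+1}$ be a rational normal surface scroll of degree $m\ge2$, possibly a cone, with rulings $T_z$, $z\in\PP^1$. For a morphism $g\colon\PP^1\to\PP^1$ of degree $k$, put
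\[
S(T,g)=\bigcup_{\tau\in\PP^1}\{\tau\}\times T_{g(\tau)}\ \subset\ \PP^1\times\PP^{m+1}\ \subset\ \PP^{2m+3}.
\]
If $T$ is defined by the bundle $\cB$, then $S(T,g)$ is $\PP(g^*\cB\otimes\cO(1))$. It is a smooth nondegenerate surface of degree $mk+2$.

(B) Let $f\in R_k$ and $h\in R_{k-1}$ be coprime. Let $X(f,h)\subset\PP^7$ be the image of $\PP^1\times\PP^2$ under the rational map given by
\[
R_1\otimes\langle x_0,x_1,x_2\rangle\ \oplus\ (f/h)\langle x_0,x_1\rangle .
\]
These sections generate a bundle $\cO(k)^2\oplus\cO(1)$, so $X(f,h)$ is a threefold of degree $2k+1$. It is a projection of $\Gamma\times\PP^2\subset\PP^8$ from a point, where $\Gamma$ is the plane curve $(sh:th:f)$. The first six coordinates define a line, which we call its \emph{axis}.

(C) We call $X$ \emph{$k$-exceptional} if $d=mk+\epsilon$ and one of the following holds.
\begin{itemize}
\item[(E1)] $c=2$, $k=3$, and $X$ is a cone over the smooth projected Veronese surface in $\PP^4$.
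\item[(E2)] $c=3$, and $X$ is a divisor of class $H+(d-3)F$ on $S(0,\dots,0,1,1,1)$.
\item[(E3)] $c=4$, and $X$ is a cone over a threefold $X(f,h)$, or over an integral section of $X(f,h)$ by a hyperplane not containing the axis.
\item[(E4)] $c=2m+1\ge5$, and $X$ is a cone over a surface $S(T,g)$.
\item[(E5)] $c=2m\ge6$, and $X$ is a cone over the projection of a surface $S(T,g)$ from one of its points $(\tau,q)$, where $q$ is a smooth point of $T$.
\end{itemize}
The projection in (E5) is birational, since the projection of $T$ from $q$ is. So its image does have degree $mk+1$.
\end{cae}

\begin{proposition}\label{sharp}
Let $\operatorname{char}\Bbbk=0$.
\begin{itemize}
\item[(a)] If $X$ is $k$-exceptional, then $\cC$ has a regular $k$-secant line.
\item[(b)] For all $n\ge2$, $c\ge3$ and $k\ge3$, there is a $k$-exceptional $X$ such that no $n$-plane meets $X$ along a hypersurface of degree at least $k$.
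\end{itemize}
\end{proposition}

\begin{proof}
It suffices to treat surfaces $S$, since one can take cones and general sections.

(a) In case (E1), $\cC$ is a smooth rational quartic in $\PP^3$, which has trisecant lines. In the other cases $S$ has an evident rational map of degree $k$ to $\PP^2$ or to $T$. Its fibre over a general point $y$ consists of $k$ smooth points of $S$ on a line. In cases (E2), (E4) and (E5), this line is the image of $\PP^1\times\{y\}$. In case (E3), it is cut by the hyperplane on the plane spanned by the image of $\Gamma\times\{y\}$. Two general such lines are disjoint. By Lemma \ref{zero} they form a $k$-secant family, and this family is moving.

(b) By the proof of (a) and Theorem \ref{bound}, $\cC$ is smooth. In the notation of \ref{bundle}, the construction gives a subspace $U'\subset U$. It is $\langle x_0,x_1,x_2\rangle$ for (E2) and (E3), the space $H^0(\cB)$ for (E4), and the space of sections of $\cB$ vanishing at $q$ for (E5). The forms in $R_1U'$ have at most one common zero in $\PP^r$. The subsheaf of $E(-1)$ generated by $U'$ has colength $0$ or $k-1$.

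We choose $S$ so that the images of its general rulings in $\PP(U')$ have no common point. For (E2) and (E3), a general divisor or hyperplane has this property. For (E4), take $T$ smooth. For (E5), take $T=S(1,m-1)$ and $q$ off the directrix.

Suppose that a plane $\FF$ meets $S$ along a curve of degree at least $k$. By Lemma \ref{line}, $R_1U'$ maps a general line $L\subset\FF$ onto some $\PP^1\times\{y\}\subset\PP^1\times\PP(U')$. Any two lines of $\FF$ meet, so $y$ does not depend on $L$. Hence the hyperplane $U'\cap U_L$ of $U'$ vanishes on a divisor of $\PP(E)$ of degree at least $k$. As $y$ is not on the image of a general ruling, this divisor is a sum of rulings. So $U'$ generates a subsheaf of colength at least $k$, a contradiction.
\end{proof}

\begin{remark}\label{charp}
Let $\operatorname{char}\Bbbk=p>0$, let $q\ge3$ be a power of $p$, and let $c\ge4$. Consider the surface $S\subset\PP^{c+2}$ with the smooth affine part
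\[
\{(1:t:t^q:t^{q^2}:u:ut:\dots:ut^{c-2})\}.
\]
Its degree is $d=q^2+c-2$. Let $D$ be the curve $u=0$. The chord of $D$ through $t=a$ and $t=b$ contains the $q$ points $t=\lambda a+(1-\lambda)b$ with $\lambda^q=\lambda$. By Lemma \ref{zero}, $\cC$ has a regular $q$-secant line.

The surface $S$ lies on the cone with vertex $\langle D\rangle=\PP^3$ over a rational normal curve. A plane meeting $S$ along a curve of degree at least $3$ lies in this cone, and hence in one of its $4$-planes. The preimage of such a $4$-plane in the normalization of $S$ is the reduced sum of $D$ and one ruling. As $D$ is not planar, statement (a) of Theorem \ref{main} fails for $k=q$. Yet $d-c-1=q^2-3$, so \eqref{range} is a strict inequality for large $c$.
\end{remark}

\section{Classification of varieties whose curve sections have a long secant line}

\noindent In this section $\operatorname{char}\Bbbk=0$. We prove the main result.

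\begin{theorem}\label{main}
Let $X\subset\PP^r$ be a nondegenerate integral variety of dimension $n\ge2$, codimension $c\ge2$ and degree $d$. Let $k\ge3$ satisfy
\[
(k-2)\lfloor c/2\rfloor\ge d-c-1 .
\]
Then a general curve section of $X$ has a regular $k$-secant line if and only if one of the following holds.
\begin{itemize}
\item[(a)] There is an $n$-plane $\FF$ such that $X\cap\FF$ contains a hypersurface of $\FF$ of degree at least $k$ with no component in $\Sing(X)$.
\item[(b)] $(k-2)\lfloor c/2\rfloor=d-c-1$, and $X$ is one of the varieties {\rm(E1)--(E5)} of \ref{list}.
\end{itemize}
If the inequality is strict, then the regular $k$-secant lines of a general $X\cap\Lambda$ are precisely the lines $\FF\cap\Lambda$, where $\FF$ runs through a fixed finite set of $n$-planes as in {\rm(a)}.
\end{theorem}

We need three lemmas. In all of them we assume that $c\ge4$, that $d=mk+\epsilon$, that $X$ has a moving $k$-secant family, and that (a) fails. By Theorem \ref{bound} and Proposition \ref{normal}, and since $d\ge7$, we are in the situation of \ref{bundle}. Let $S$ be a general surface section, with bundle $E_S$ and space of linear forms $V_S$. It has a moving family by Lemma \ref{cut}. Let $\cA\subset E(-1)$ and $\cA_S\subset E_S(-1)$ be the subsheaves generated by $U$. Put $\rho=\operatorname{rank}\cA$ and
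\[
S'=\PP(\cA_S)\subset\PP^1\times\PP(U).
\]

\begin{lemma}\label{segre}
We have $\dim U=m+\epsilon$, and $R_1\otimes U\to V$ is injective. The image $T$ of the rational map $\phi\colon X\dashrightarrow\PP(U)$ is a surface of degree $m+\epsilon-2$, and $S'\to T$ has degree $k$. If $c=4$, then $T=\PP^2$ and $\rho\in\{2,3\}$. If $c\ge5$, then $\rho=2$ and $S'=S(T,g)$ for some $g$ of degree $k$.
\end{lemma}

\begin{proof}
Apply $(*)$ of Theorem \ref{bound} to $S$, and let $f_i$ be the equation of $Z_i$. Then $U_{L_1}\cap\dots\cap U_{L_m}$ restricts onto $f_1\cdots f_mR_{\epsilon-1}$, so it has dimension $\epsilon$. In the chain
\[
U\supset U_{L_1}\supset U_{L_1}\cap U_{L_2}\supset\cdots
\]
each step has codimension at most one, by Lemma \ref{line}. Each step is strict, because a general $L_i$ is not contained in a given hyperplane. Hence $\dim U=m+\epsilon$. If $s\sigma+t\sigma'=0$ in $V$, then Lemma \ref{line} gives $\sigma,\sigma'\in U_L$ for a general member $L$. So $\sigma=\sigma'=0$, which proves the injectivity.

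Let $P$ be the linear space defined by $R_1U$. It has dimension $n-1-\epsilon$, and $\pi_P$ maps $X$ onto the $\rho$-fold $\PP(\cA)\subset\PP^1\times\PP(U)$. By Lemma \ref{line}, a general $L_b$ misses $P$ and maps onto a line $\PP^1\times\{y\}$. So $Z_b$ lies in a fibre of $\phi$.

Through a general $x\in X$ there is a family of such lines of dimension at least $n-2$. Each of them is tangent at $x$ to the smooth fibre of $\phi$ through $x$, or meets that fibre again. So the fibre has dimension at least $n-2$, and $\dim T\le2$.

If $\rho=1$, then $X$ lies in a cone with vertex $P$ over a curve. By dimension, $X$ is this cone and $\dim P=n-2$. Then $\FF=\langle P,L_b\rangle$ satisfies (a), which we have excluded. So $\rho\ge2$. Now $T$ is covered by $(\rho-1)$-planes and spans $\PP^{m+\epsilon-1}$. Hence $T$ is a surface and $\rho\le3$, and $\rho=3$ is possible only for $c=4$.

The section $S$ dominates $T$, so $\cA_S$ has rank two and $S'$ is birational to $S$. Let $\kappa\ge k$ be the degree of $S'\to T$. Then
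\[
\kappa\deg T=\deg\cA_S\le d-2=mk+\epsilon-2,\qquad \deg T\ge m+\epsilon-2 .
\]
Thus $\deg T=m+\epsilon-2$, and $\kappa=k$ if $\epsilon=2$.

Let $\epsilon=1$. Then $\kappa\le(mk-1)/(m-1)\le2k-1$. A general fibre $\Phi$ of $\phi|_S$ consists of $\kappa$ distinct points, and it is a union of collinear sets $Z_b$ of $k$ points. If $\kappa>k$, then $\Phi$ is the union of two such sets with one common point. This is the only point of $\Phi$ on two trisecant lines of $\Phi$. But $S$ is irreducible, so the monodromy acts transitively on $\Phi$. Hence $\kappa=k$.

Finally let $c\ge5$. Then $T$ is a surface of minimal degree, other than a plane, which is covered by lines. So it is a scroll, and the rulings of $S'$ map to rulings of $T$. This defines $g$.
\end{proof}

For even $c$, Lemma \ref{segre} shows that $V_S=R_1U\oplus\Bbbk w$ for some $w$, and that $E_S/\cA_S(1)$ has length $k-1$. This quotient is generated by $w$. Hence
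\begin{equation}\label{h}
E_S/\cA_S(1)\cong\cO_{\dv(h)}\quad\text{for some } h\in R_{k-1}.
\end{equation}
As a rational section of $\cO(1,1)$ on $S'$, the form $w$ has polar divisor $\{h=0\}$.

\begin{lemma}\label{surface}
Let $c$ be even. There is a line $G\subset T$ such that the fibre of $S'\to T$ over a general point of $G$ contains $\dv(h)$. The surface $S$ is of type {\rm(E3)} or {\rm(E5)}. If $c=4$, then in suitable coordinates $S'$ has an equation
\begin{equation}\label{eq}
fx_0+h(\ell_1x_1+\ell_2x_2)=0,\qquad f\in R_k,\quad \ell_1,\ell_2\in R_1 .
\end{equation}
\end{lemma}

\begin{proof}
A general fibre of $S'\to T$ is a scheme $Z_b$. By Lemma \ref{line}, $w$ is a linear combination of $s\sigma$ and $t\sigma$ on this fibre, for a fixed nonzero $\sigma\in U$. Hence $w=\alpha s+\beta t$ on $S'$, with rational sections $\alpha,\beta$ of $\cO_T(1)$. Let $G$ be the polar divisor of the pair $(\alpha,\beta)$. It is nonzero, since $T$ is normal, $H^0(\cO_T(1))=U$ and $w\notin R_1U$.

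Let $N$ be a general hyperplane section of $T$. Its preimage in $S'$ is the graph of a morphism $\gamma\colon\PP^1\to N$ of degree $k$. Let $y\in N$ lie on a component of $G$ of multiplicity $e$, and let $u$ be a local parameter of $N$ at $y$. Near $\PP^1\times\{y\}$ we have
\[
\alpha s+\beta t=u^{-e}\bigl(\ell_y+u\cdot(\text{regular})\bigr),\qquad 0\ne\ell_y\in R_1 .
\]
Consider a point of multiplicity $\mu$ in $\gamma^*y$. If $\ell_y$ does not vanish there, then $w$ has a pole of order $e\mu$ on the graph. If $\ell_y$ vanishes there and $\mu\ge2$, the order is $e\mu-1$. So the polar divisor of $w$ on the graph contains $e(\gamma^*y-\dv(\ell_y))$, and its part over $y$ has degree at least $e(k-1)$. But this polar divisor is contained in $\dv(h)$. Summing over $y$, we find that $G$ is a reduced line and that
\begin{equation}\label{fibre}
\gamma^*y=\dv(h\ell_y)\quad\text{for general } y\in G .
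\end{equation}
This proves the first assertion.

\emph{Case $c\ge6$.} Let $T$ be defined by the bundle $\cB$, so that $U=H^0(\cB)$ and $\cA_S=g^*\cB$. By \eqref{fibre}, $G$ is a ruling $T_z$ and $g^*z=\dv(h\ell_y)$. So $\ell_y$ is a multiple of a fixed form, which we may take to be $s$. Then $\beta$ has no pole, so $\beta\in U$, and we may assume that $w=s\alpha$.

The section $\alpha=w/s$ is regular on a general ruling. Hence it is a rational section of $\cB$, whose only pole is a simple pole at $z$. The bundle $\cB^+=\cB+\cO\alpha$ is globally generated of degree $m$, and $H^0(\cB^+)=U\oplus\Bbbk\alpha$. Let $T^+$ be its scroll. The common zero $q$ of $U$ lies on $T^+_z$. It is not a vertex, because $U$ generates a sheaf of rank two. If $\tau$ is the zero of $s$, then $g(\tau)=z$, so $(\tau,q)\in S(T^+,g)$. The linear forms vanishing at this point are $R_1U\oplus\Bbbk s\alpha=V_S$. Thus $S$ is of type (E5).

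\emph{Case $c=4$.} Let $G=\{x_0=0\}$. The irreducible divisor $S'\subset\PP^1\times\PP^2$ has bidegree $(k,1)$. By \eqref{fibre} its equation has the form \eqref{eq}, and $f$ is coprime to $h$. Write $w=\omega/x_0$ with $\omega$ of bidegree $(1,2)$. By \eqref{fibre} again,
\[
\omega|_{x_0=0}=\lambda\cdot(\ell_1x_1+\ell_2x_2)
\]
for a nonzero homogeneous rational function $\lambda(x_1,x_2)$ of degree one.

We claim that $\lambda$ is a linear form. This is clear if $\ell_1,\ell_2$ are independent. Otherwise we may assume that $\ell_2=0$, so that $\lambda x_1$ is a quadratic form. Then $S'$ contains the curve $\PP^1\times\{(0:0:1)\}$, along which $w$ has no pole. So $\omega$ vanishes on this curve, and $x_1$ divides the quadratic form. The claim follows.

After a change of $x_1,x_2$ we have $\lambda=-x_1$. Then \eqref{eq} gives $w\equiv(f/h)x_1$ modulo $R_1U$. So $S$ lies in the section of $X(f,h)$ by the hyperplane $(f/h)x_0+\ell_1x_1+\ell_2x_2=0$, which does not contain the axis. Both have degree $2k+1$, so they coincide.
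\end{proof}

\begin{lemma}\label{higher}
Let $c$ be even. If $\rho=2$, then $X$ is a cone over $S$. If $\rho=3$, then $X$ is a cone over a threefold $X(f,h)$.
\end{lemma}

\begin{proof}
The sheaf $Q=E/\cA(1)$ is generated by the space $\overline V=V/R_1U$, of dimension $n-1$. The kernel $K$ of $\overline V\otimes\cO\to Q$ is a bundle of rank $\rho-1$. The equations of $S$ span the kernel of a general linear form $\xi$ on $\overline V$. By \eqref{h}, the cokernel of $\xi\colon K\to\cO$ is $\cO_{\dv(h_\xi)}$, where $h_\xi\in R_{k-1}$ is the form attached to $S$. We claim that $K\subset\overline V_0\otimes\cO$ for a subspace $\overline V_0\subset\overline V$ of dimension $\rho-1$.

Let $\rho=2$. Then $K$ is a line bundle, $h_\xi$ depends linearly on $\xi$, and $S'=\PP(\cA)$ does not depend on $\xi$. The rulings of $S'$ define a nonconstant map $\eta\colon\PP^1\to\GG(1,\PP(U))$. By Lemma \ref{surface}, the zeros of a general $h_\xi$ lie in one fibre of $\eta$. Suppose that the $h_\xi$ are not all proportional. A general pencil of them has no base point, since the fibres of $\eta$ are finite. So it defines a map of degree $k-1$ through which $\eta$ factors. Then $k-1$ divides the degree $k$ of $S'\to T$, which is absurd. Thus the $h_\xi$ are proportional, and this is the claim.

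Let $\rho=3$. Then $c=4$, $\cA=U\otimes\cO$ and $\deg K=3-d=2-2k$. A general $\xi\colon K\to\cO$ is surjective wherever $K\to\overline V\otimes\cO$ has rank two. At the finitely many other points, its image is the ideal generated by all entries of this map. So $h=h_\xi$ is independent of $\xi$ up to a scalar, and it divides all entries. Now $h^{-1}K$ is a subsheaf of $\overline V\otimes\cO$ of rank two and degree zero. Hence it equals $\overline V_0\otimes\cO$ with $\dim\overline V_0=2$. This proves the claim, and it shows that
\[
Q\cong\cO_{\dv(h)}^{\,2}\oplus\cO^{\,n-3}.
\]

In both cases the preimage of $\overline V_0$ has codimension $n-\rho$ in $V$, and it generates a subsheaf of $E$ of rank $\rho$. So $X$ projects from a $\PP^{n-\rho-1}$ onto a $\rho$-fold. Therefore $X$ is a cone over its general $\rho$-dimensional section.

It remains to treat $n=\rho=3$. Then $hQ=0$, so $hV\subset R_k\otimes U$. For general $v\in V$, the form $hv$ is the equation of the surface $S'$ attached to the section $v=0$. By \eqref{eq}, the two-dimensional space
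\[
hV/hR_1U\ \subset\ (R_k/hR_1)\otimes U
\]
consists of tensors of rank at most one. So it has the form $f\otimes\langle x_0,x_1\rangle$ or $\langle f_1,f_2\rangle\otimes x_0$. In the second case $Q$ would have length at most $k-1$, whereas its length is $2k-2$. So the first case holds, and the same length shows that $f$ and $h$ are coprime. Thus $V=R_1U\oplus(f/h)\langle x_0,x_1\rangle$, and $X=X(f,h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (a) holds, then $\FF\cap\Lambda$ is a regular $k$-secant line of $\cC$. If (b) holds, apply Proposition \ref{sharp}(a).

Conversely, the regular $k$-secant lines of $X$ form a constructible subset of $\GG(1,\PP^r)$. We split it into finitely many irreducible locally closed pieces. A general $\Lambda$ contains lines only from those pieces which are $k$-secant families. Suppose that $X$ has no moving family; by Theorem \ref{bound}, this is so when the inequality is strict. Then each such piece has a dense open subset which is confined. Proposition \ref{confined} now gives (a), as well as the last assertion of the theorem.

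Suppose finally that $X$ has a moving family and that (a) fails. By Theorem \ref{bound}, $d=mk+\epsilon$ and $\cC$ is smooth and rational.

Let $c\le3$, so that $k=d-c+1$. If $\widetilde X$ is a scroll, then Proposition \ref{extremal} gives (E2). Otherwise $\widetilde X$ is a cone over the Veronese surface, and $(c,d,k)=(2,4,3)$. Then $X$ is a cone over the projection of that surface from a point. As $\cC$ is smooth, the point is not on the secant variety. This is (E1).

Let $c\ge5$ be odd. By Lemma \ref{segre} and its proof, $X$ projects from $P=\PP^{n-3}$ onto the surface $S(T,g)$. So $X$ is the cone over this surface, which is (E4).

For even $c\ge4$, Lemmas \ref{surface} and \ref{higher} give (E3) or (E5).
\end{proof}

\end{document}
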